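\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\expk}{$\eps$-\textsc{exp-kernel}}
\newcommand{\quantk}{$(\eps,\tau)$-\textsc{quant-kernel}}
\newcommand{\topic}[1]{\par\medskip\noindent\textbf{#1}}

\title{Short Constructions of $\eps$-Kernel Coresets\\ for Stochastic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li, Phillips and Wang proved that the expected directional width of a set
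of uncertain points in $\R^d$ is approximated by $O(\eps^{-(d-1)/2})$
deterministic points, computable in nearly linear time. We give a short proof
with the same size and running time. It uses no theorem of convex geometry, not
even the existence of deterministic $\eps$-kernels, which comes out as a special
case. We then reprove their two theorems on approximating the distribution of the
width. For kernels made of independent points, shuffling a table of samples and
peeling it takes the place of Tukey depth regions, iterated sampling and a
transportation argument. The size of these kernels improves from
$\tO(\tau^{-2}\eps^{-(d-1)})$ to $\tO(\tau^{-2}\eps^{-(d-1)/2})$.
\end{abstract}

\section{Introduction}

\topic{Uncertain Data Models:}
Noisy geometric data are often described by a set $\cP$ of $n$ independent random
points in $\R^d$, with $d$ a constant. Two models are standard.
\begin{enumerate}
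\item In the \emph{existential} model, a point $v$ has a fixed location and is
present with probability $p_v$.
\item In the \emph{locational} model, a point $v$ is always present and takes
location $s$ with probability $p_{v,s}$.
\end{enumerate}
We handle both at once by allowing $\sum_s p_{v,s}\le1$; with the remaining
probability $v$ is absent. Let $m$ count the pairs $(v,s)$ with $p_{v,s}>0$. This
is the input size, and $m\le n$ in the existential model. We write $P\sim\cP$ for
a random realization.

\topic{Coresets:}
The \emph{width} of a finite set $P$ in direction $u\in\R^d$ is
$\omega(P,u)=\max_{p,q\in P}\ip{u}{p-q}$, with $\omega(\emptyset,u)=0$. An
\emph{$\eps$-kernel} of $P$ is a subset that retains a $1-\eps$ fraction of the
width in every direction. Agarwal, Har-Peled and Varadarajan~\cite{AHV04}
introduced these coresets and showed that $O(\eps^{-(d-1)/2})$ points suffice.
Huang, Li, Phillips and Wang~\cite{HLPW} carried the theory over to uncertain
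points. Our purpose is to simplify their proofs.

\subsection{Problem Formulations}

Both definitions are from~\cite{HLPW}. Put
$\omega(\cP,u)=\E_{P\sim\cP}\,\omega(P,u)$.

\begin{definition}
A set $S$ is an \expk\ of $\cP$ if, for every $u$,
\[
(1-\eps)\,\omega(\cP,u)\le\omega(S,u)\le\omega(\cP,u).
\]
\end{definition}

\begin{definition}
A set $\cS$ of stochastic points, possibly correlated, is an \quantk\ of $\cP$
if, for every $u$ and $t\ge0$,
\[
\Pr_{P\sim\cP}[\omega(P,u)\le(1-\eps)t]-\tau
\le\Pr_{S\sim\cS}[\omega(S,u)\le t]
\le\Pr_{P\sim\cP}[\omega(P,u)\le(1+\eps)t]+\tau .
\]
\end{definition}

We work on a real RAM with the floor function. Randomized constructions fail with
probability at most $\delta$, and $0<\eps,\tau,\delta\le1/2$. The notation $\tO$
hides logarithms of $1/\eps$, $1/\tau$ and $1/\delta$, but never of $n$.

\subsection{Our Results}

\topic{$\eps$-Kernels for expectations.}
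The first main theorem of~\cite{HLPW} is the following.

\begin{theorem}\label{thm:exp}
In either model, $\cP$ has an \expk\ of $O(\eps^{-(d-1)/2})$ deterministic
points. It can be computed in time $O(\eps^{-(d-1)}n\log n)$ in the existential
model and $O(\eps^{-(d-1)}m\log m)$ in the locational model.
\end{theorem}

The original proof forms a Minkowski sum over all realizations and identifies its
vertices through an arrangement of cones, under general position assumptions. It
makes this polytope fat with a bounding box algorithm~\cite{BH01}, probes it along
a net of directions, and obtains the optimal size by calling a deterministic
kernel algorithm~\cite{Cha06,YAPV08}.

We keep the idea of probing expected extreme points in well-chosen coordinates.
Linearity of expectation supplies the only property of these points that we use,
so the polytope and the arrangement disappear. The optimal size comes from keeping
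one probe per bucket, and the inequality $4ab\le(a+b)^2$ bounds the loss. The
whole proof is in Section~\ref{sec:exp}. It cites nothing and needs no general
position.

\topic{$\eps$-Kernels for probability distributions.}
Section~\ref{sec:quant} proves the two corresponding theorems of~\cite{HLPW},
with smaller kernels.

\begin{theorem}\label{thm:quant}
In either model, an \quantk\ of size $\tO(\tau^{-2}\eps^{-(d-1)/2})$ can be
computed in time $\tO(n\tau^{-2}\eps^{-(d-1)})$, after reading the input in
$O(m)$ time.
\end{theorem}

\begin{theorem}\label{thm:indep}
In the existential model, let $\lambda=\sum_v-\ln(1-p_v)$. An \quantk\ consisting
of
\[
\tO\bigl(\tau^{-2}\min\{\lambda^2,\ \eps^{-(d-1)/2}\}\bigr)
\]
\emph{independent} existential points can be computed in time
$\tO(n\tau^{-2}\eps^{-(d-1)})$.
\end{theorem}

The respective sizes in~\cite{HLPW} are $\tO(\tau^{-2}\eps^{-3(d-1)/2})$ and
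$\tO(\tau^{-2}\min\{\max\{\lambda^2,\lambda^4\},\eps^{-(d-1)}\})$. The running
time in Theorem~\ref{thm:quant} is the same as theirs. For independent kernels
they regard $\eps$ and $\tau$ as constants and obtain time $n\log^{O(d)}n$; under
that convention ours is $O(n)$.

Theorem~\ref{thm:indep} has the longest proof in~\cite{HLPW}. That proof
approximates a region of large Tukey depth in $O(\log n)$ rounds of sampling, and
it analyzes a transportation plan by coloring an interval graph. We observe
instead that, because the input points are independent, the sample used for
Theorem~\ref{thm:quant} stays accurate when its correlations are forgotten.
Peeling then makes it small. We do not revisit the kernels for fractional powers
or the shape fitting applications of~\cite{HLPW}.

\subsection{Other Related Work}

Most of our ingredients have precedents. The exponent $(d-1)/2$ goes back to
Dudley~\cite{Dud74} and to Bronshteyn and Ivanov~\cite{BI75}; see~\cite{HJ19} for
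a recent exposition. Their constructions project onto a convex body. We bucket by
the sum of a direction and its extreme point, which is Minty's parametrization of
a monotone map~\cite{Min62}. Bal\'azs, Gy\"orgy and Szepesv\'ari~\cite{BGS15} used
such sums to approximate convex functions by maxima of affine ones. Our choice of
coordinates is that of Betke and Henk~\cite{BH93}.

Storing kernels of sampled realizations is due to L\"offler and
Phillips~\cite{LP09}. The algorithm for Theorem~\ref{thm:quant} is the one
in~\cite{HLPW}, and only its analysis changes. Lemma~\ref{lem:shuffle} adapts the
averaging over permutations in Hoeffding's treatment of
$U$-statistics~\cite{Hoe63}. Lemma~\ref{lem:peel} is a probabilistic form of the
peeling argument of Agarwal, Har-Peled and Yu~\cite{AHY08}, which~\cite{HLPW}
applies when all $p_v$ are bounded below. The Poisson sampling in
Lemma~\ref{lem:lambda} is also from~\cite{HLPW}; we analyze it by a standard
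hybrid argument. Estimating a product distribution from its empirical marginals is
studied in learning theory~\cite{GHTZ21,HMS26}. Huang and Li~\cite{HL17} later
adapted the convex core of~\cite{HLPW} to the stochastic $j$-flat-center problem.

\section{$\eps$-Kernels for Expected Width}\label{sec:exp}

Given $u$, sort the $m$ pairs $(v,s)$ by decreasing $\ip us$, breaking ties by
index. Let $\tp_u(P)$ be the location of the first pair realized in $P$, or the
origin if $P$ is empty. Define
\[
x(u)=\E_{P\sim\cP}\,\tp_u(P),\qquad z(u)=x(u)-x(-u).
\]
Every realization satisfies $\ip{u}{\tp_g(P)-\tp_h(P)}\le\omega(P,u)$, with
equality when $(g,h)=(u,-u)$. Taking expectations,
\begin{equation}\label{eq:key}
\ip{u}{x(g)-x(h)}\le\omega(\cP,u)=\ip{u}{z(u)}\qquad\text{for all }u,g,h\in\R^d .
\end{equation}
So no set of points $x(g)$ is ever too wide. It remains to compute such points and
to select a few that are wide enough.

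\begin{lemma}\label{lem:eval}
The point $x(u)$ can be computed in $O(m\log m)$ time.
\end{lemma}

\begin{proof}
Scan the sorted pairs. Maintain for each $v$ the probability $q_v$ that none of
its scanned pairs is realized, together with $q=\prod_vq_v$. The next pair $(v,s)$
is the first realized one with probability $\rho=p_{v,s}\,q/q_v$, where
$q_v\ge p_{v,s}>0$. Add $\rho s$ to the running sum, subtract $\rho$ from $q$, and
subtract $p_{v,s}$ from $q_v$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $z:\R^d\to\R^d$, put $w(u)=\ip{u}{z(u)}$, and suppose that
\begin{equation}\label{eq:hyp}
|\ip{u}{z(g)}|\le w(u)\qquad\text{for all }u,g .
\end{equation}
With $O(\eps^{-(d-1)})$ evaluations of $z$ and as much further time, we can find a
nonempty set $V$ of $O(\eps^{-(d-1)/2})$ directions such that
\begin{equation}\label{eq:goal}
\max_{h\in V}|\ip{u}{z(h)}|\ge(1-\eps)\,w(u)\qquad\text{for all }u .
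\end{equation}
\end{lemma}

\begin{proof}
Note that $w(u)=\max_g|\ip{u}{z(g)}|$.

\emph{Coordinates.} For $i=1,\dots,d$, choose $a_i\ne0$ orthogonal to
$b_1,\dots,b_{i-1}$ and set $b_i=z(a_i)$. If $w(a_i)=0$, all values of $z$ lie in
$a_i^\perp$. Projecting $u$ onto this hyperplane then changes neither side
of~\eqref{eq:goal}, so we restart there, one dimension lower. (In dimension zero,
take $V=\{0\}$.)

Otherwise $\ip{a_i}{b_i}=w(a_i)>0$ for every $i$, so the $b_i$ form a basis. If
$z(g)=\sum_jc_jb_j$, then
$\ip{a_i}{z(g)}=c_iw(a_i)+\sum_{j>i}c_j\ip{a_i}{b_j}$. By~\eqref{eq:hyp}, this
gives $|c_i|\le1+\sum_{j>i}|c_j|$, and hence $\sum_j|c_j|<2^d$. From now on, write
values of $z$ in the basis $(b_j)$, and give a direction $u$ the coordinates
$u_j=\ip{u}{b_j}$. The inner product keeps its usual formula, and
\begin{equation}\label{eq:round}
\|z(u)\|_1\le2^d,\qquad w(u)\ge\|u\|_\infty\qquad\text{for all }u .
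\end{equation}

\emph{Buckets.} Both sides of~\eqref{eq:goal} are multiplied by $|c|$ when $u$ is
multiplied by $c$. It is therefore enough to treat each of the $d$ facets
$F_i=\{u\in[-1,1]^d:u_i=1\}$ and to unite the results. Let
$\eta=\sqrt{\eps/2^{d+2}}$. Let $G$ consist of the $O(\eta^{-2(d-1)})$ points of
$F_i$ whose coordinates other than the $i$th are multiples of $\eta^2$. Give each
$g\in G$ the label
\[
\bigl(\lfloor(g_j+z_j(g))/\eta\rfloor\bigr)_{j\ne i},
\]
and put one direction with each occurring label into $V$. By~\eqref{eq:round}, the
labels index an array of size $O(\eta^{-(d-1)})$. This gives the bounds on size
and time.

\emph{Error.} Given $u\in F_i$, take $g\in G$ with $\|u-g\|_\infty\le\eta^2$, and
let $h\in V$ be the direction kept for the label of $g$. Then
\[
w(u)-\ip{u}{z(h)}=\ip{u-g}{z(u)-z(h)}+\ip{g}{z(u)-z(h)} .
\]
The first term is at most $2^{d+1}\eta^2$ by~\eqref{eq:round}. For the second,
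\eqref{eq:hyp} gives $\ip{g}{z(u)}\le\ip{g}{z(g)}$ and
$\ip{h}{z(g)}\le\ip{h}{z(h)}$. Together with $g_i=h_i$ and $4ab\le(a+b)^2$, these
yield
\begin{align*}
\ip{g}{z(u)-z(h)}&\le\ip{g-h}{z(g)-z(h)}\\
&\le\frac14\sum_{j\ne i}\bigl(g_j+z_j(g)-h_j-z_j(h)\bigr)^2\le\frac{d\eta^2}{4},
\end{align*}
where the last step holds because $g$ and $h$ share a label. The total error is at
most $2^{d+2}\eta^2=\eps\le\eps\,w(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By~\eqref{eq:key}, the map $z(u)=x(u)-x(-u)$ satisfies~\eqref{eq:hyp} with
$w(u)=\omega(\cP,u)$. Take $V$ from Lemma~\ref{lem:select} and output
$S=\{x(h),x(-h):h\in V\}$. Then $\omega(S,u)\le w(u)$ by~\eqref{eq:key}, and
$\omega(S,u)\ge(1-\eps)w(u)$ by~\eqref{eq:goal}. Lemma~\ref{lem:eval} gives the
running time.
\end{proof}

When the input is a nonempty deterministic list $P$, the point $x(u)$ is an entry
of $P$ and is found without sorting. So we have also proved the following.

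\begin{corollary}\label{cor:det}
A nonempty list $P$ of points has a nonempty $\eps$-kernel $K(P)$ with at most
$L=O(\eps^{-(d-1)/2})$ entries, computable deterministically in time
$O(\eps^{-(d-1)}|P|)$.
\end{corollary}

We set $K(\emptyset)=\emptyset$.

\section{$\eps$-Kernels for the Distribution of Width}\label{sec:quant}

Call two random finite sets $A,B$ \emph{$(\eps,\tau)$-close} if, for all $u$ and
$t\ge0$,
\[
\Pr[\omega(A,u)\le(1-\eps)t]\le\Pr[\omega(B,u)\le t]+\tau ,
\]
and the same holds with $A$ and $B$ exchanged. Three facts follow directly from
the definition.
\begin{enumerate}
\item[(a)] The parameters add along a chain of close sets.
\item[(b)] Suppose that $B\subseteq A$, and that for each $u$ we have
$\omega(B,u)\ge(1-\eps)\omega(A,u)$ with probability at least $1-\tau$. Then $A$
and $B$ are $(\eps,\tau)$-close. In particular, $A$ and $K(A)$ are
$(\eps,0)$-close.
\item[(c)] A set that is $(\eps/2,\tau)$-close to $\cP$ is an \quantk\ of $\cP$,
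since $(1-\eps/2)(1+\eps)\ge1$.
\end{enumerate}
It thus suffices to construct sets that are $(O(\eps),O(\tau))$-close to $\cP$ and
to rescale the parameters. We assume $\eps,\tau\le1/10$. Like~\cite{HLPW}, we use
the standard uniform convergence theorem.

\begin{theorem}[\cite{Tal94,LLS01}]\label{thm:vc}
Let $\mu$ be a probability measure on a finite set, let $\mathcal R$ be a family
of subsets of VC-dimension at most $D$, where $D\ge1$, and let $0<\gamma,\delta<1$.
Take at least $C\gamma^{-2}(D+\log(1/\delta))$ independent samples from $\mu$,
where $C$ is an absolute constant. With probability at least $1-\delta$, their
empirical measure is within $\gamma$ of $\mu$ on every member of $\mathcal R$.
\end{theorem}

\subsection{A Correlated \quantk}

\topic{Algorithm:}
Let $N=\lceil C'\tau^{-2}\log(1/(\eps\tau\delta))\rceil$ for a large constant
$C'=C'(d)$. Draw independent realizations $P_1,\dots,P_N$ and record them as the
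columns of an $n\times N$ table $T$. Cell $(v,j)$ holds the location of $v$ in
$P_j$, and is blank if $v$ is absent. The output is the random set $K(P_j)$ with
$j$ uniform in $\{1,\dots,N\}$. Call $T$ \emph{good} if this set is
$(\eps,\tau)$-close to $\cP$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:sample}
The table is bad with probability at most $\delta\tau$.
\end{lemma}

\begin{proof}
On the possible kernels $Q$, consider the ranges $\{Q:\omega(Q,u)\le t\}$. Which
of $r$ given kernels lie in a range is decided by the signs of at most $rL^2$
linear forms $\ip{u}{p-q}-t$ in $(u,t)\in\R^{d+1}$. These forms have
$O((rL^2)^{d+1})$ sign patterns, so shattering requires $2^r=O((rL^2)^{d+1})$. The
VC-dimension is therefore $O(\log(1/\eps))$. By Theorem~\ref{thm:vc}, with
probability at least $1-\delta\tau$ the output is $(0,\tau)$-close to $K(P)$ for
$P\sim\cP$. Now apply (b) and (a).
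\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Lemma~\ref{lem:sample} gives correctness, and the output has at most $NL$ points.
After $O(m)$ preprocessing for the alias method~\cite{Vos91}, a realization is
drawn in $O(n)$ time. The $N$ kernels take $O(Nn\eps^{-(d-1)})$ time.
\end{proof}

\subsection{An Independent \quantk\ for Existential Models}

Above, all rows of $T$ use the same random column. Now let \emph{each row choose
its own} column, uniformly and independently, and let $\hP$ consist of the
nonblank cells chosen. In the existential model this simply replaces each $p_v$ by
its empirical frequency in $T$.

\begin{lemma}\label{lem:shuffle}
With probability at least $1-\delta$ over $T$, the random set $\hP$ is
$(2\eps,2\tau)$-close to $\cP$.
\end{lemma}

\begin{proof}
Form $T'$ by permuting each row of $T$ uniformly and independently. The cells of
$T$ are independent, and they are identically distributed within each row, so $T'$
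has the same distribution as $T$. By Lemma~\ref{lem:sample} and Markov's
inequality, $\Pr[T'\text{ is bad}\mid T]\le\tau$ with probability at least
$1-\delta$.

Fix such a $T$. A uniformly random column of $T'$ is distributed exactly as $\hP$.
Conditioned on any good value of $T'$, this column is $(2\eps,\tau)$-close to
$\cP$, by (b) and (a). Average the defining inequalities over $T'$. The bad values
contribute at most another $\tau$.
\end{proof}

The gain is that every cell is now chosen with the same probability $1/N$. Put
$k=\lceil N\ln(1/\tau)\rceil$. If a set of $k$ cells has $k_v$ cells in row $v$,
then the probability that none of them is chosen is
\begin{equation}\label{eq:miss}
\prod_v(1-k_v/N)\le e^{-k/N}\le\tau .
\end{equation}

\topic{Algorithm:}
Let $U_1$ be the list of nonblank cells of $T$, viewed as points. For
$i=1,\dots,3k$, compute an $\eps$-kernel $K_i$ of $U_i$ by
Corollary~\ref{cor:det}, and put $U_{i+1}=U_i\setminus K_i$. Erase the remaining
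cells $R=U_{3k+1}$, and output the random set $S=\hP\setminus R$.

The points of $S$ are independent, since each depends only on the choice made by
its own row. At most $3kL$ rows keep a nonblank cell.

\begin{lemma}\label{lem:peel}
For every table $T$, the sets $S$ and $\hP$ are $(4\eps,4\tau)$-close.
\end{lemma}

\begin{proof}
We may assume $R\ne\emptyset$, so that all $3k$ layers $K_i$ are nonempty. Fix $u$
and identify each cell with its inner product with $u$. Let $a$ be the $k$th
smallest and $b$ the $k$th largest value in $U_1$; then $a\le b$. Fewer than $2k$
cells lie outside $[a,b]$, so we can select $k$ layers that lie inside $[a,b]$.

For a selected layer, $\omega(U_i,u)\le(b-a)/(1-\eps)\le2(b-a)$. The kernel $K_i$
loses at most $\eps\,\omega(U_i,u)$ at either end of $U_i$, and $R\subseteq U_i$.
Hence
\[
\max K_i\ge\max R-2\eps(b-a),\qquad \min K_i\le\min R+2\eps(b-a).
\]
Consider four sets of $k$ cells: the $k$ largest of $U_1$, the $k$ smallest of
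$U_1$, a largest cell from each selected layer, and a smallest cell from each
selected layer. By~\eqref{eq:miss}, $\hP$ meets all four with probability at least
$1-4\tau$. In that event the first two give $\omega(\hP,u)\ge b-a$. The last two
show that erasing $R$ moves each end of $\hP$ by at most $2\eps(b-a)$. Thus
$\omega(S,u)\ge(1-4\eps)\,\omega(\hP,u)$, and (b) applies.
\end{proof}

It remains to obtain the bound in terms of $\lambda$, which says nothing if some
$p_v=1$.

\begin{lemma}\label{lem:lambda}
Suppose $\lambda<\infty$. In time $O(n+M)$ we can find at most
$M=O(\lambda^2\tau^{-2}\log(1/\delta))$ independent existential points that, with
probability at least $1-\delta$, are $(0,\tau)$-close to $\cP$.
\end{lemma}

\begin{proof}
If $\lambda\le\tau$, take no points, as $\Pr[P\ne\emptyset]=1-e^{-\lambda}\le\tau$.
Otherwise let $\pi(v)=-\ln(1-p_v)/\lambda$, and let $\pi'$ be the empirical measure
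of $M$ samples from $\pi$. Slabs $\{y:\alpha\le\ip uy\le\beta\}$ have VC-dimension
$O(1)$. So by Theorem~\ref{thm:vc}, with probability at least $1-\delta$, the
measures $\pi$ and $\pi'$ differ by at most $\tau/\lambda$ on every slab.

Let $J$ be Poisson with mean $\lambda$. In $J$ independent draws from $\pi$, the
points appear independently with probabilities $1-e^{-\lambda\pi(v)}=p_v$, so the
draws realize $\cP$. Likewise, $J$ draws from $\pi'$ realize at most $M$
independent points with probabilities $1-e^{-\lambda\pi'(v)}$. These are the
output.

Fix $u$, $t$ and $J$, and switch the draws from $\pi$ to $\pi'$ one at a time.
Given all the other draws, the event that the width is at most $t$ is certain, or
impossible, or says that the current draw lies in a slab. Each switch therefore
changes its probability by at most $\tau/\lambda$. Averaging over $J$, the total
change is at most $(\tau/\lambda)\,\E J=\tau$.
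\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
By Lemmas~\ref{lem:shuffle} and~\ref{lem:peel}, with probability at least
$1-\delta$ the set $S$ is $(6\eps,6\tau)$-close to $\cP$. It is an existential
instance in which $v$ has probability equal to the number of nonblank cells left
in its row, divided by $N$. Its size is at most
$3kL=\tO(\tau^{-2}\eps^{-(d-1)/2})$. All nonblank cells of a row share one
location, so each layer can be computed from one remaining cell per row. The total
time is thus $O(kn\eps^{-(d-1)})$. If $M<3kL$, use Lemma~\ref{lem:lambda} instead.
\end{proof}

\section{Concluding Remarks}

Lemmas~\ref{lem:shuffle} and~\ref{lem:peel} do not depend on the existential
model. In the locational model, keep in full every row of $T$ that meets a layer.
The resulting random set lies between $S$ and $\hP$, so the proof of
Lemma~\ref{lem:peel} applies to it. This gives an \quantk\ of
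$\tO(\tau^{-2}\eps^{-(d-1)/2})$ independent locational points, each with
$\tO(\tau^{-2})$ locations. The size in Theorem~\ref{thm:exp} is optimal already
for deterministic inputs. We do not know the optimal dependence on $\tau$ in
Theorems~\ref{thm:quant} and~\ref{thm:indep}.

\end{document}
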